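\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, a4wide}
\usepackage{enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rec}{rec}
\def\T{\mathrm{T}}
\def\CC{\mathbb{C}}
\def\GG{\mathbb{G}}
\def\mO{\mathfrak{O}}
\def\p{\mathfrak{p}}
\def\mcT{\mathcal{T}}
\def\mcX{\mathcal{X}}
\def\mcR{\mathcal{R}}
\def\mcN{\mathcal{N}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\lleq}{\mathrel{\underline{\ll}}}

\title{Congruent isomorphisms for tori via integer-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

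\begin{document}

\begin{abstract}
Let $\T$ and $\T'$ be corresponding tori over $l$-close fields $F$ and $F'$. Using the theorem of Chai and Yu on congruences of N\'eron models, Aubert and Varma constructed a congruent isomorphism $\T(F)/\T(F)_m \cong \T'(F')/\T'(F')_m$ for $l$ large relative to $m$. They showed that it is functorial and compatible with the Chai-Yu isomorphism, the Kottwitz homomorphism and the local Langlands correspondence. We give a short direct proof, under a weaker hypothesis on $l$, by comparing the values of regular functions at corresponding points. The theorem of Chai and Yu is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The result in outline}

Suppose that the nonarchimedean local fields $F$ and $F'$ are $l$-close, so that $\mO_F/\p_F^l \cong \mO_{F'}/\p_{F'}^l$. Deligne's isomorphism $\Gamma_F/I_F^l \cong \Gamma_{F'}/I_{F'}^l$ (\cite{Del84}) then transfers an at most $l$-ramified torus $\T$ over $F$ to a torus $\T'$ over $F'$ with the same character lattice. Continuing work of Kazhdan (\cite{Kaz86}) and Ganapathy (\cite{Gan22}), Aubert and Varma proved in \cite{AV24} that, when $l$ is large relative to $m$, there is a canonical isomorphism
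\[ \T(F)/\T(F)_m \rightarrow \T'(F')/\T'(F')_m \]
with several good properties. Here $\{\T(F)_r\}_{r \geq 0}$ is the minimal congruent filtration of Yu (\cite{Yu15}).

Their proof relies on the theorem of Chai and Yu that the N\'eron models of $\T$ and $\T'$ are congruent (\cite[Theorem 8.5]{CY01}), and on a close examination of how that theorem is proved. We will derive both results from the surjectivity of a norm map and one elementary lemma on division by a uniformizer.

\subsection{The precise statement}

The following objects are defined in Sections \ref{sec: notation} and \ref{sec: models}.
\begin{enumerate}[(i)]
\item The notation $(F, \T) \leftrightarrow_l (F', \T')$ means that $F$ and $F'$ are $l$-close discretely valued Henselian fields with perfect residue field, and that $\T'$ is a transfer of $\T$.
\item The relation $r \lleq_{\T} l$ means that $0 < r \leq \psi_{L/F}(l)/e(L/F)$, where $L$ is the minimal splitting field of $\T$.
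\item $d(\T, \T')$ is the number of dilatations after which the standard models of both $\T$ and $\T'$ have become smooth.
\item $h(F, \T)$ is the integer of \cite[Section 8.1]{CY01}.
\end{enumerate}

\begin{thm} \label{thm: main}
Let $(F, \T) \leftrightarrow_l (F', \T')$, and let $m$ be a positive integer with $m + d(\T, \T') \lleq_{\T} l$.
\begin{enumerate}[(i)]
\item \label{existence} There is a unique congruent isomorphism $c \colon \T(F)/\T(F)_m \rightarrow \T'(F')/\T'(F')_m$. For $0 \leq r \leq m$, it takes the image of $\T(F)_r$ onto that of $\T'(F')_r$.

\item \label{functoriality} Let $(F, \T_i) \leftrightarrow_l (F', \T_i')$ for $i = 1, 2$, over the same $F \leftrightarrow_l F'$, with $m + d(\T_i, \T_i') \lleq_{\T_j} l$ for $i, j \in \{1, 2\}$. If $\phi \colon \T_1 \rightarrow \T_2$ and $\phi' \colon \T_1' \rightarrow \T_2'$ induce the same map of character lattices, then the congruent isomorphisms $c_1, c_2$ satisfy $c_2 \circ \phi = \phi' \circ c_1$.

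\item \label{CY Kottwitz} There is a unique Chai-Yu isomorphism $\mcT^{\ft} \times_{\mO_F} \mO_F/\p_F^m \rightarrow {\mcT'}^{\ft} \times_{\mO_{F'}} \mO_{F'}/\p_{F'}^m$ between the reductions of the finite type N\'eron models. It equals the isomorphism of \cite[Theorem 8.5]{CY01} if $m + 3h(F, \T) \lleq_{\T} l$. It induces the left vertical arrow of a commutative diagram
\[
\xymatrix{
\T(F)_b/\T(F)_m \ar[r] \ar[d] & \T(F)/\T(F)_m \ar[r]^-{w} \ar[d]^{c} & (X_*(\T)_{I_F})^{\Gamma_F/I_F} \ar@{=}[d] \\
\T'(F')_b/\T'(F')_m \ar[r] & \T'(F')/\T'(F')_m \ar[r]^-{w'} & (X_*(\T')_{I_{F'}})^{\Gamma_{F'}/I_{F'}}
}
\]
in which $w$ and $w'$ are the Kottwitz homomorphisms.

\item \label{LLC} Suppose that $F$ and $F'$ are complete with finite residue field. Then the Langlands parameters of the characters of $\T(F)/\T(F)_m$ and $\T'(F')/\T'(F')_m$ are inflated from $W_F/I_F^l = W_{F'}/I_{F'}^l$, and the following diagram commutes:
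\[
\xymatrix{
\Hom(\T(F)/\T(F)_m, \CC^{\times}) \ar@{^{(}->}[r] \ar[d]_{\xi \mapsto \xi \circ c^{-1}} & H^1(W_F/I_F^l, \hat \T) \ar@{=}[d] \\
\Hom(\T'(F')/\T'(F')_m, \CC^{\times}) \ar@{^{(}->}[r] & H^1(W_{F'}/I_{F'}^l, \hat \T').
}
\]
\end{enumerate}
The hypothesis $m + d(\T, \T') \lleq_{\T} l$ holds if $m + h(F, \T) \lleq_{\T} l$, and in that case $d(\T, \T') \leq h(F, \T)$. If $\T$ is weakly induced, then $d(\T, \T') = 0$.
\end{thm}

This contains the main theorem of Aubert and Varma, \cite[Theorem 1.2.1]{AV24}, including its weakly induced case. With $h = h(F, \T)$, the bounds $m + 3h$, $m + 3h + 1$ and $m + 4h$ in its various assertions are all lowered to $m + h$.

\subsection{The method}

Let $K$ and $K'$ be the maximal unramified extensions. Two points $t \in \T(K)$ and $t' \in \T'(K')$ correspond if each character takes values at them that agree to $n$ digits. A norm argument shows that every point has a correspondent. Call two integer-valued regular functions $f$ and $f'$ partners if their values at corresponding points are congruent.

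If all the values of $f$ are divisible by a uniformizer $\varpi$, then all the values of $f'$ are divisible by $\varpi'$, precisely because every point has a correspondent. So $f/\varpi$ and $f'/\varpi'$ are again partners, to one digit less. The coordinate ring of the N\'eron model is reached from that of the standard model by $d$ rounds of such divisions. Hence all its functions have partners to $n - d$ digits, and the theorem follows quickly from this.

\subsection{Relation to earlier work}

Several ingredients come from \cite{AV24}, and we prove them here in the form that we need.
\begin{itemize}
\item The notions of standard correspondent and of congruent and Chai-Yu isomorphism are theirs.
\item So is the norm argument of Lemma \ref{lm: norm} (\cite[Propositions 3.3.1 and 3.3.2]{AV24}), which they trace to \cite{Gan22} and to the construction of the Kottwitz homomorphism.
\item We also follow them in the treatment of induced tori in Proposition \ref{pro: filtration}, and in using corestriction to prove \eqref{LLC}.
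\end{itemize}

That a dilatation costs one digit is an idea of Chai and Yu (\cite[Proposition 4.2]{CY01}). They apply it to smooth ambient schemes, and control the singular models of $\T$ inside these by means of Elkik's approximation theorem. Our contribution is to compare values of functions instead of truncated schemes. The idea then applies directly to the singular models, with Lemma \ref{lm: norm} in place of approximation. Weakly induced tori also need no separate construction. From \cite{CY01} we use only two elementary properties of $h$, and the definition of the isomorphism with which ours is to be compared.

The theorem of Chai and Yu underlies Ganapathy's work on parahoric group schemes and Hecke algebras (\cite{Gan19}, \cite{Gan26}); it is used with the bound $m + 3h$ in \cite[Theorem 2.2]{Gan26}. In another direction, Mishra's preprint \cite[Theorem B]{Mis25} states an isomorphism $\T(F)/\T(F)_r \cong \T'(F')/\T'(F')_r$ for real $r$, under a different numerical hypothesis and without appeal to \cite{CY01}. It is derived from a depth preservation statement for the local Langlands correspondence, and so concerns finite residue fields. That statement does not include the description by standard correspondents or the comparison with \cite{CY01}. We make no use of it.

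\subsection{Plan of the paper}

Section \ref{sec: notation} recalls standard facts on close fields, tori and dilatations. Section \ref{sec: models} compares integral models of $\T$ and $\T'$. Section \ref{sec: proof} deduces Theorem \ref{thm: main}.

\section{Notation and recollections} \label{sec: notation}

A prime on a symbol denotes the analogous object over $F'$.

\subsection{Close fields} \label{subsec: close fields}

Let $F$ be a discretely valued Henselian field with perfect residue field. We write $\mO_F$, $\p_F$, $\Gamma_F$ and $I_F$ for its ring of integers, maximal ideal, absolute Galois group and inertia group, and $I_F^l$ for the upper ramification subgroups. The normalized valuation $\val_F$ is extended to $F^{\sep}$.

The notation $F \leftrightarrow_l F'$ includes an isomorphism between Deligne's triples of length $l$, and a choice of the resulting identification
\[ \Gamma := \Gamma_F/I_F^l = \Gamma_{F'}/I_{F'}^l, \]
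which respects inertia and wild inertia. Let $M \subset F^{\sep}$ be a finitely ramified extension of $F$ fixed by $I_F^l$, and let $M'/F'$ be the extension with the same stabilizer in $\Gamma$. The ramification degree $e(M/F)$ and the value $l_M := \psi_{M/F}(l)$ of the Herbrand function are the same for $M'$ as for $M$. We use the following results of \cite[1.2, 3.4.1, 3.5, 3.6.1]{Del84}.
\begin{enumerate}
\item[(D1)] There are identifications of rings and of groups
\[ \mO_M/\p_M^{l_M} = \mO_{M'}/\p_{M'}^{l_M}, \qquad M^{\times}/(1 + \p_M^{l_M}) = {M'}^{\times}/(1 + \p_{M'}^{l_M}). \]
The second preserves valuations and agrees with the first on units. Both are compatible with inclusions $M_1 \subset M_2$, and are $\Gamma$-equivariant if $M/F$ is Galois.
\item[(D2)] If $F$ and $F'$ are complete with finite residue field and $M/F$ is finite, the reciprocity map induces $\rec_M \colon W_M/I_F^l \rightarrow M^{\times}/(1 + \p_M^{l_M})$. Under the above identifications, $\rec_M = \rec_{M'}$.
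\end{enumerate}
Deligne treats finite extensions of complete fields. The stated generality follows by completing and by passing to the limit over unramified extensions.

Write $r \lleq_M l$ if $0 < r \leq l_M/e(M/F)$. For $M_1 \subset M_2$ we have $l_{M_2} \leq e(M_2/M_1)\, l_{M_1}$, with equality if $M_2/M_1$ is unramified. So the relation $r \lleq_M l$ passes to subfields and to unramified extensions of $M$.

Put $U_M^r = \{a \in M^{\times} \mid \val_F(a - 1) \geq r\}$. If $r \lleq_M l$, then (D1) identifies $M^{\times}/U_M^r$ with ${M'}^{\times}/U_{M'}^r$. We say that $a \in M^{\times}$ and $a' \in {M'}^{\times}$ \emph{match at level $r$} if their classes agree. This does not depend on the field $M$ used to test it. For nested fields $M_1 \subset M_2$ this follows from $U_{M_2}^r \cap M_1 = U_{M_1}^r$, and two arbitrary choices can be compared through their intersection.

Let $K$ be the maximal unramified extension of $F$, with ring of integers $\mO$ and algebraically closed residue field $k$. Fix uniformizers $\varpi$ of $F$ and $\varpi'$ of $F'$ with the same class in $\mO_F/\p_F^l = \mO_{F'}/\p_{F'}^l$. For $a \in \mO$, $a' \in \mO'$ and $0 \leq j \leq l$, write $a \equiv_j a'$ if their classes in $\mO/\varpi^j = \mO'/{\varpi'}^j$ agree. For $1 \leq j \leq l$,
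\begin{equation} \label{eqn: division}
\varpi a \equiv_j \varpi' a' \quad \Longrightarrow \quad a \equiv_{j - 1} a'.
\end{equation}
Indeed, if we choose $b'$ with $a \equiv_j b'$, then $\varpi'(a' - b') \in {\varpi'}^j \mO'$.

\subsection{Tori and their models} \label{subsec: tori}

The notation $(F, \T) \leftrightarrow_l (F', \T')$ means that $F \leftrightarrow_l F'$, that $I_F^l$ and $I_{F'}^l$ act trivially on the character lattices, and that a $\Gamma$-equivariant identification $X := X^*(\T) = X^*(\T')$ is given. Let $L/F$ be the minimal splitting field of $\T$, and put $E = LK$. We write $r \lleq_{\T} l$ if $r \lleq_M l$ for some splitting field $M$; equivalently, for $M = L$ or for $M = E$. Inside $\T(E) = \Hom(X, E^{\times})$ we have the subgroups
\[ \T(K)_b = \T(K) \cap \Hom(X, \mO_E^{\times}), \qquad \T(K)_r^{\naive} = \T(K) \cap \Hom(X, U_E^r) \quad (r > 0). \]
We put $\T(F)_b = \T(F) \cap \T(K)_b$.

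Let $\mcN$ be the locally finite type N\'eron model of $\T$ over $\mO_F$, so that $\mcN(\mO) = \T(K)$. It has smooth affine open subgroup schemes $\mcT \subset \mcT^{\ft}$, where $\mcT$ is the identity component and $\mcT^{\ft}(\mO) = \T(K)_b$.

By a \emph{model} we mean a flat affine $\mO$-scheme $\mcX$ of finite type with generic fiber $\T_K$. Thus $\mO[\mcX] \subset K[\T]$ and $\mcX(\mO) \subset \T(K)$. If $\mcX$ is a group scheme, its $j$-th congruence subgroup is
\[ \mcX(\mO)_j = \{t \in \mcX(\mO) \mid f(t) - f(1) \in \varpi^j \mO \text{ for all } f \in \mO[\mcX]\}. \]

The next lemma is standard; compare \cite[Lemma 8.5.1]{CY01}.

\begin{lm} \label{lm: values}
Let $\mathcal{Y}$ be a smooth affine $\mO$-scheme. If $f \in \mO[\mathcal{Y}]$ maps $\mathcal{Y}(\mO)$ into $\varpi^j \mO$, then $f \in \varpi^j \mO[\mathcal{Y}]$.
\end{lm}
\begin{proof}
The map $\mathcal{Y}(\mO) \rightarrow \mathcal{Y}(k)$ is onto by Hensel's lemma, and $\mathcal{Y}_k$ is reduced. So the Nullstellensatz gives the case $j = 1$. Now divide by $\varpi$ and use induction.
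\end{proof}

In particular, the ring of a smooth model $\mcX$ consists of all $f \in K[\T]$ that are integral on $\mcX(\mO)$. A smooth model is therefore determined by its $\mO$-points.

For a model $\mcX$ and a subset $Z \subset \mcX(\mO)$, put
\[ J_Z = \{f \in \mO[\mcX] \mid f(Z) \subset \varpi \mO\}. \]
This is the ideal of the reduced closure of the image of $Z$ in $\mcX_k$. Let $\mcX[Z]$ be the dilatation of $\mcX$ along this closure. Explicitly, $\mO[\mcX[Z]]$ is the $\mO$-algebra generated by the $f/\varpi$ with $f \in J_Z$, and
\begin{equation} \label{eqn: points}
\mcX[Z](\mO) = \{t \in \mcX(\mO) \mid f(t) \in \varpi \mO \text{ for all } f \in J_Z\} \supset Z.
\end{equation}

We recall the minimal congruent filtration from \cite{Yu15} and \cite[Section B.10]{KP23}.
\begin{itemize}
\item For an integer $j \geq 0$, $\T(K)_j = \mcT(\mO)_j$. For $j \geq 1$, this is also the kernel of reduction modulo $\varpi^j$ on $\mcT^{\ft}(\mO)$ and on $\mcN(\mO)$, since $\mcT$ is open in both.
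\item For $0 < s < 1$, $\T(K)_s$ is generated by $\T(K)_1$ and the images of the groups $U_M^s$ under all homomorphisms $\Res_{M/K} \GG_m \rightarrow \T_K$, with $M/K$ finite separable. It is the inverse image of a smooth closed subgroup of $\mcT_k$. The dilatation along this subgroup is the smooth group scheme $\mcT_s = \mcT^{\ft}_{\mO}[\T(K)_s]$, and $\T(K)_{s + j} = \mcT_s(\mO)_j$ for integers $j \geq 0$.
\end{itemize}
Finally, $\T(F)_r = \T(F) \cap \T(K)_r$ for all $r \geq 0$.

\subsection{Smoothening the standard model} \label{subsec: smoothening}

Let $\mcR$ be the $\mO_F$-group scheme $B \mapsto \Hom(X, (\mO_L \otimes_{\mO_F} B)^{\times})$. It is the finite type N\'eron model of $\Res_{L/F} \T_L$. The \emph{standard model} $\mcX_0$ is the schematic closure of $\T_K$ in $\mcR_{\mO}$, and $\mcX_0(\mO) = \T(K)_b$. Put
\[ \mcX_{i + 1} = \mcX_i[\T(K)_b], \]
so that $\mcX_i(\mO) = \T(K)_b$ for all $i$. This is the group smoothening process of \cite[Section 7.1]{BLR}. By Lemma 4 there, $\mcX_i$ is smooth for all $i \geq \delta$. Here $\delta$ is N\'eron's measure of the defect of smoothness, that is, the length of the torsion in the pullback of $\Omega^1_{\mcX_0/\mO}$ along the identity section. Once $\mcX_i$ is smooth, it equals $\mcT^{\ft}_{\mO}$ and the sequence is constant. Define
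\[ d(\T, \T') = \min\{i \mid \mcX_i \text{ and } \mcX_i' \text{ are both smooth}\}. \]

The integer $h(F, \T)$ of \cite[Section 8.1]{CY01} is the least $h$ such that $\varpi^h$ lies in the ideal generated by certain explicit equations for $\T$, in an affine space containing $\mcR$, together with their Jacobian minors. We need two elementary facts about it.
\begin{enumerate}
\item[(H1)] $\delta \leq h(F, \T)$ (\cite[Section 8.5]{CY01}). This comes from evaluating the minors at the identity.
\item[(H2)] If $h(F, \T) + 1 \lleq_{\T} l$, then $h(F', \T') = h(F, \T)$ (\cite[Lemma 8.1]{CY01}). This is because the two systems of equations agree modulo $\varpi^{h + 1}$.
\end{enumerate}

The torus $\T$ is \emph{weakly induced} if it becomes induced over a tamely ramified extension, or equivalently if wild inertia permutes a basis of $X$ (\cite[Remark B.6.3]{KP23}). For such a torus, $\mcT^{\ft} \rightarrow \mcR$ is a closed immersion (\cite[Lemma B.7.11]{KP23}).

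\begin{lm} \label{lm: d}
If $h(F, \T) + 1 \lleq_{\T} l$, then $d(\T, \T') \leq h(F, \T)$. If $\T$ is weakly induced, then $d(\T, \T') = 0$.
\end{lm}
\begin{proof}
In the first case, (H1) and (H2) bound both $\delta$ and $\delta'$ by $h(F, \T)$. In the second, $\T'$ is weakly induced as well, so $\mcX_0 = \mcT^{\ft}_{\mO}$ and $\mcX_0' = {\mcT'}^{\ft}_{\mO'}$.
\end{proof}

\section{Standard correspondents and congruent models} \label{sec: models}

Let $(F, \T) \leftrightarrow_l (F', \T')$ and $d = d(\T, \T')$. Throughout this section, $m$ and $n$ are positive integers with
\[ m + d \leq n \lleq_{\T} l. \]

\subsection{Standard correspondents}

We recall the definitions of \cite[Section 3.1]{AV24}.

\begin{df} \label{df: congruent}
Let $r \lleq_{\T} l$. Points $t \in \T(E)$ and $t' \in \T'(E')$ are \emph{standard correspondents at level $r$} if $\chi(t)$ and $\chi(t')$ match at level $r$ for all $\chi \in X$. An isomorphism $\T(K)/\T(K)_r^{\naive} \rightarrow \T'(K')/\T'(K')_r^{\naive}$ is \emph{standard} if it takes each class to the class of a standard correspondent at level $r$.

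Suppose that, for some $r$, we have $\T(K)_r^{\naive} \subset \T(K)_m$ and $\T'(K')_r^{\naive} \subset \T'(K')_m$, and that a standard isomorphism at level $r$ induces an isomorphism
\[ c_K \colon \T(K)/\T(K)_m \rightarrow \T'(K')/\T'(K')_m. \]
\begin{enumerate}[(i)]
\item A \emph{congruent isomorphism} is an isomorphism $\T(F)/\T(F)_m \rightarrow \T'(F')/\T'(F')_m$ obtained by restricting such a $c_K$.
\item A \emph{Chai-Yu isomorphism} is an isomorphism $\mcT^{\ft} \times_{\mO_F} \mO_F/\p_F^m \rightarrow {\mcT'}^{\ft} \times_{\mO_{F'}} \mO_{F'}/\p_{F'}^m$ that agrees with such a $c_K$ on $\mcT^{\ft}(\mO/\varpi^m) = \T(K)_b/\T(K)_m$.
\end{enumerate}
\end{df}

The map $c_K$ does not depend on $r$. Indeed, given two admissible levels $r_1 \leq r_2$, both maps send the class of $t$ to that of a correspondent at level $r_1$. Any two such correspondents differ by an element of $\T'(K')_{r_1}^{\naive} \subset \T'(K')_m$. In particular, there is at most one congruent isomorphism.

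Write $t \sim t'$ if $t$ and $t'$ are standard correspondents at level $n$. This says that they have the same class under the $\Gamma$-equivariant identification
\begin{equation} \label{eqn: split}
\T(E)/\Hom(X, U_E^n) = \Hom(X, E^{\times}/U_E^n) = \T'(E')/\Hom(X, U_{E'}^n).
\end{equation}

\begin{lm} \label{lm: norm}
For every $t \in \T(K)$ there is $t' \in \T'(K')$ with $t \sim t'$ and $w(t) = w'(t')$, where $w \colon \T(K) \rightarrow X_*(\T)_{I_F}$ is the Kottwitz homomorphism. The same holds with $\T$ and $\T'$ interchanged.
\end{lm}
\begin{proof}
The norm $N \colon \T(E) \rightarrow \T(K)$ is onto, because the kernel of $\Res_{E/K} \T_E \rightarrow \T_K$ is a torus and $H^1(K, -)$ vanishes on tori (\cite[Corollary 2.3.7 and Lemma 2.5.4]{KP23}). Write $t = N(x)$, choose $x' \in \T'(E')$ with $x \sim x'$, and put $t' = N(x')$. Then $t \sim t'$, since \eqref{eqn: split} is equivariant.

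By \cite[Lemma 11.1.4]{KP23} (see also \cite[Section 7]{Kot97}), $w(N(x))$ is the class of the cocharacter $\chi \mapsto \val_E(\chi(x))$. Matching preserves valuations, so $x'$ gives the same cocharacter.
\end{proof}

Hence \eqref{eqn: split} restricts to a standard isomorphism $\T(K)/\T(K)_n^{\naive} \rightarrow \T'(K')/\T'(K')_n^{\naive}$.

We say that subsets $Z \subset \T(K)$ and $Z' \subset \T'(K')$ \emph{correspond} if, for all $t \in \T(K)$ and $t' \in \T'(K')$ with $t \sim t'$, we have $t \in Z$ if and only if $t' \in Z'$. For example, $\T(K)_b$ and $\T'(K')_b$ correspond. An element of $\T(K)_n^{\naive}$ is a correspondent of $1$. Therefore two subgroups correspond exactly when they contain the naive subgroups of level $n$ and the standard isomorphism takes the image of one onto that of the other.

\subsection{Congruent models}

\begin{df}
Let $\mcX$ and $\mcX'$ be models of $\T$ and $\T'$, and let $0 \leq j \leq n$. Functions $f \in \mO[\mcX]$ and $f' \in \mO'[\mcX']$ are \emph{$j$-partners} if $f(t) \equiv_j f'(t')$ for all $t \in \mcX(\mO)$ and $t' \in \mcX'(\mO')$ with $t \sim t'$. We write $\mcX \equiv_j \mcX'$ if $\mcX(\mO)$ and $\mcX'(\mO')$ correspond, and every function on either model has a $j$-partner on the other.
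\end{df}

Constants have partners, and sums and products of partners are partners. So it is enough to find partners for algebra generators. Clearly $\mcX \equiv_j \mcX'$ implies $\mcX \equiv_i \mcX'$ for $i \leq j$.

The identification $\mO_L/\varpi^n = \mO_{L'}/{\varpi'}^n$ gives an identification $\mO[\mcR]/\varpi^n = \mO'[\mcR']/{\varpi'}^n$.

\begin{lm} \label{lm: start}
If $t \in \T(K)_b$, $t' \in \T'(K')_b$ and $t \sim t'$, then $t$ and $t'$ have the same image in $\mcR(\mO/\varpi^n) = \mcR'(\mO'/{\varpi'}^n)$. Consequently $\mcX_0 \equiv_n \mcX_0'$.
\end{lm}
\begin{proof}
Let $\sigma$ run over representatives for $\Gal(L/F)$ modulo inertia. Then $a \otimes b \mapsto (\sigma(a) b)_{\sigma}$ is an isomorphism $\mO_L \otimes_{\mO_F} \mO \rightarrow \prod_{\sigma} \mO_E$. By (D1), it agrees modulo $\varpi^n$ with its analogue over $F'$. In these coordinates, the image of $t$ in $\mcR(\mO)$ is $\chi \mapsto ((\sigma \chi)(t))_{\sigma}$. The units $(\sigma \chi)(t)$ and $(\sigma \chi)(t')$ match at level $n$, which proves the first assertion.

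So functions on $\mcR_{\mO}$ and $\mcR'_{\mO'}$ with the same class modulo $\varpi^n$ restrict to $n$-partners on $\mcX_0$ and $\mcX_0'$. Every function on these closed subschemes is such a restriction.
\end{proof}

The following lemma is the main step. It assumes no smoothness.

\begin{lm} \label{lm: key}
Suppose $\mcX \equiv_j \mcX'$ with $j \geq 1$, and suppose that $Z \subset \mcX(\mO)$ and $Z' \subset \mcX'(\mO')$ correspond. Then $\mcX[Z] \equiv_{j - 1} \mcX'[Z']$.
\end{lm}
\begin{proof}
Let $f \in J_Z$, and let $f'$ be a $j$-partner of $f$. By Lemma \ref{lm: norm}, each $t' \in Z'$ has a correspondent $t \in \T(K)$, and this lies in $Z$. Since $f(t) \in \varpi \mO$ and $j \geq 1$, we get $f'(t') \in \varpi' \mO'$. Thus $f' \in J_{Z'}$. Symmetrically, every element of $J_{Z'}$ has a $j$-partner in $J_Z$.

By \eqref{eqn: points}, it follows that $\mcX[Z](\mO)$ and $\mcX'[Z'](\mO')$ correspond. By \eqref{eqn: division}, $f/\varpi$ and $f'/\varpi'$ are $(j - 1)$-partners. These functions generate the two coordinate rings.
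\end{proof}

\begin{lm} \label{lm: congruence subgroups}
If $\mcX$ and $\mcX'$ are group schemes and $\mcX \equiv_j \mcX'$, then $\mcX(\mO)_j$ and $\mcX'(\mO')_j$ correspond.
\end{lm}
\begin{proof}
Let $t \in \mcX(\mO)_j$ and $t \sim t'$, so that $t' \in \mcX'(\mO')$. Given $f' \in \mO'[\mcX']$, choose a $j$-partner $f$. Since $1 \sim 1$, we have $f(t) - f(1) \equiv_j f'(t') - f'(1)$, and the left side lies in $\varpi^j \mO$. Hence $t' \in \mcX'(\mO')_j$. The converse follows by symmetry.
\end{proof}

\begin{cor} \label{cor: Neron}
We have $\mcT^{\ft}_{\mO} \equiv_m {\mcT'}^{\ft}_{\mO'}$. The subgroups $\T(K)_j$ and $\T'(K')_j$ correspond for $j = 1, \dots, m$. In particular, the isomorphism $c_K$ of Definition \ref{df: congruent} exists, with $r = n$, and is $\Gal(K/F)$-equivariant.
\end{cor}
\begin{proof}
Start from Lemma \ref{lm: start}, and apply Lemma \ref{lm: key} $d$ times with $Z = \T(K)_b$ and $Z' = \T'(K')_b$. This gives $\mcX_d \equiv_{n - d} \mcX_d'$, and $n - d \geq m$. Now apply Lemma \ref{lm: congruence subgroups}. Equivariance is inherited from \eqref{eqn: split}.
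\end{proof}

\subsection{The Chai-Yu isomorphism}

\begin{pro} \label{pro: Chai-Yu}
There is a unique Chai-Yu isomorphism of level $m$, and it is an isomorphism of group schemes. If $m + 3h(F, \T) \lleq_{\T} l$, it is the isomorphism of \cite[Theorem 8.5]{CY01}.
\end{pro}
\begin{proof}
By Lemma \ref{lm: values}, $\mO[\mcT^{\ft}]/\varpi^m$ is a subring of the ring of all maps $\T(K)_b/\T(K)_m \rightarrow \mO/\varpi^m$. The bijection $c_K$ identifies this ring of maps with its analogue for $\T'$. The relation $\mcT^{\ft}_{\mO} \equiv_m {\mcT'}^{\ft}_{\mO'}$ says that the two subrings then coincide. So there is exactly one isomorphism of schemes over $\mO/\varpi^m$ that induces $c_K$ on points. It is $\Gal(K/F)$-equivariant, and hence descends to $\mO_F/\p_F^m$. It respects multiplication because it does so on points, by Lemma \ref{lm: values} for $\mcT^{\ft} \times \mcT^{\ft}$.

For the last assertion take $n = m + 3h(F, \T)$, as Lemma \ref{lm: d} allows. We recall how the isomorphism of Chai and Yu is defined, working over $\mO$ (\cite[Propositions 4.2 and 8.4, Section 8.5]{CY01}; see also the account in \cite[Section 2.5]{AV24}). Put $\mcR_0 = \mcR_{\mO}$, and let $\mcR_{i + 1}$ be the dilatation of $\mcR_i$ along the reduced closure of the image of $\T(K)_b$ in its special fiber. Then $\mcX_i$ is closed in $\mcR_i$. One has isomorphisms
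\[ \alpha_i \colon \mO[\mcR_i]/\varpi^{n - i} \rightarrow \mO'[\mcR_i']/{\varpi'}^{n - i}. \]
Here $\alpha_0$ is the identification preceding Lemma \ref{lm: start}. The map $\alpha_{i + 1}$ sends $g/\varpi$ to $g'/\varpi'$ whenever $g$ and $g'$ lie in the ideals of the centers and $\alpha_i$ sends $g$ to $g'$. The isomorphism in question is obtained by reducing $\alpha_{\delta}$ modulo $\varpi^m$ and restricting to $\mcX_{\delta} = \mcT^{\ft}_{\mO}$.

Let $t \sim t'$ be bounded points. We claim that $g(t) \equiv_{n - i} g'(t')$ whenever $\alpha_i$ sends $g$ to $g'$. For $i = 0$ this is Lemma \ref{lm: start}. The inductive step need only be checked on the generators $g/\varpi$, where it is \eqref{eqn: division}. So the isomorphism of Chai and Yu takes the reduction of $t$ to that of $t'$. It therefore induces $c_K$ on points, and equals ours by uniqueness.
\end{proof}

\subsection{The minimal congruent filtration}

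\begin{pro} \label{pro: filtration}
For every real $r$ with $0 \leq r \leq m$, the subgroups $\T(K)_r$ and $\T'(K')_r$ correspond.
\end{pro}
\begin{proof}
Corollary \ref{cor: Neron} covers positive integers $r$. The case $r = 0$ holds because the Chai-Yu isomorphism identifies the identity components of the special fibers.

Let $0 < s < 1$. Every homomorphism $\Res_{M/K} \GG_m \rightarrow \T_K$ has the form $a \mapsto N_{M/K}(\lambda(a))$, for a cocharacter $\lambda$ defined over $M$. Then $\lambda$ is defined over $M_0 = M \cap E$, so the homomorphism factors through $N_{M/M_0}$, which maps $U_M^s$ into $U_{M_0}^s$. Therefore $\T(K)_s$ is generated by $\T(K)_1$ and the elements $N_{M/K}(\lambda(a))$ with $K \subset M \subset E$, $\lambda$ defined over $M$, and $a \in U_M^s$.

For such an element, choose $a' \in {M'}^{\times}$ matching $a$ at level $n$. Then $a' \in U_{M'}^s$, since $s \leq n$. By the equivariance of \eqref{eqn: split},
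\[ N_{M/K}(\lambda(a)) \sim N_{M'/K'}(\lambda(a')) \in \T'(K')_s. \]
The same holds with $\T$ and $\T'$ interchanged. Since $\T(K)_1$ and $\T'(K')_1$ correspond, so do $\T(K)_s$ and $\T'(K')_s$.

Any remaining $r$ has the form $s + j$, with $0 < s < 1$ and $j \leq m - 1$ an integer. Lemma \ref{lm: key}, applied to $\mcT^{\ft}_{\mO}$ with $Z = \T(K)_s$, gives $\mcT_s \equiv_{m - 1} \mcT_s'$. Now apply Lemma \ref{lm: congruence subgroups} to $\T(K)_r = \mcT_s(\mO)_j$.
\end{proof}

\section{Assembling the proof} \label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The closing assertions about $d(\T, \T')$ follow from Lemma \ref{lm: d}. Except in \eqref{functoriality}, we take $n = m + d(\T, \T')$.

\smallskip
\eqref{existence} Since $\mcN$ is smooth, Hensel's lemma gives
\[ \T(K)/\T(K)_m = \mcN(\mO/\varpi^m), \qquad \T(F)/\T(F)_m = \mcN(\mO_F/\varpi^m). \]
By Galois descent, the second group consists of the $\Gal(K/F)$-invariants of the first. The same holds over $F'$. So the equivariant isomorphism $c_K$ of Corollary \ref{cor: Neron} restricts to a congruent isomorphism $c$. Uniqueness was noted after Definition \ref{df: congruent}. For $r \leq m$ we have $\T(K)_m \subset \T(K)_r$ and $\T(F)_r = \T(F) \cap \T(K)_r$. Hence Proposition \ref{pro: filtration} gives the assertion about filtrations.

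\smallskip
\eqref{functoriality} Take $n = m + \max_i d(\T_i, \T_i')$, which is admissible for both tori. Let $t \in \T_1(K)$ and $t' \in \T_1'(K')$ with $t \sim t'$, and let $\chi \in X^*(\T_2)$. Then $\chi(\phi(t))$ and $\chi(\phi'(t'))$ are the values at $t$ and $t'$ of a single character of $\T_1$, so they match at level $n$. Matching does not depend on the field used to test it (Subsection \ref{subsec: close fields}), so $\phi(t) \sim \phi'(t')$. Thus the maps $c_K$ commute with $\phi$ and $\phi'$, and so do their restrictions.

\smallskip
\eqref{CY Kottwitz} The first two assertions are Proposition \ref{pro: Chai-Yu}. The left square commutes because both of its vertical arrows are restrictions of $c_K$. The Kottwitz homomorphism on $\T(F)$ is the restriction of the one on $\T(K)$, which is trivial on $\T(K)_0 \supset \T(K)_m$. So the right square commutes by Lemma \ref{lm: norm}.

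\smallskip
\eqref{LLC} We use two properties of the local Langlands correspondence for tori (\cite[Section 7]{Yu09}). Let $\theta$ be a continuous character of $\T(L)$. First, as $\T_L$ is split, the parameter of $\theta$ is the homomorphism
\[ W_L \rightarrow \hat \T = \Hom(X_*(\T), \CC^{\times}), \qquad u \mapsto \bigl(\lambda \mapsto \theta(\lambda(\rec_L(u)))\bigr). \]
Second, the parameter of $\theta|_{\T(F)}$ is the corestriction of this class to $W_F$.

Put $V = \Hom(X, U_E^n)$. Since $V \cap \T(K) = \T(K)_n^{\naive} \subset \T(K)_m$, we have inclusions
\[ \T(F)/\T(F)_m \subset \T(K)/\T(K)_m \subset \T(E)/(\T(K)_m V). \]
By Corollary \ref{cor: Neron}, \eqref{eqn: split} identifies the last group with $\T'(E')/(\T'(K')_m V')$, and this identification extends $c$.

Given a character $\xi$ of $\T(F)/\T(F)_m$, extend it to the last group, using that $\CC^{\times}$ is divisible. Let $\theta$ and $\theta'$ be the resulting characters of $\T(L)$ and $\T'(L')$. They restrict to $\xi$ and $\xi \circ c^{-1}$, and are continuous because they are trivial on $V \cap \T(L)$ and $V' \cap \T'(L')$. Moreover, $\theta(\lambda(a)) = \theta'(\lambda(a'))$ for every cocharacter $\lambda$, whenever $a \in L^{\times}$ and $a' \in {L'}^{\times}$ match at level $n$.

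By (D2), the parameters of $\theta$ and $\theta'$ are therefore inflated from one and the same homomorphism on $W_L/I_F^l = W_{L'}/I_{F'}^l$. The subgroup $I_F^l$ is normal in $W_F$, is contained in $W_L$, and acts trivially on $\hat \T$. So corestriction commutes with this inflation, and likewise over $F'$. Hence the parameters of $\xi$ and $\xi \circ c^{-1}$ are inflated from the same class in $H^1(W_F/I_F^l, \hat \T) = H^1(W_{F'}/I_{F'}^l, \hat \T')$.
\end{proof}

\begin{thebibliography}{BLR90}

\bibitem[AV24]{AV24}
Anne-Marie Aubert and Sandeep Varma. On congruent isomorphisms for tori. arXiv:2401.08306, 2024.

\bibitem[BLR90]{BLR}
Siegfried Bosch, Werner L\"utkebohmert, and Michel Raynaud. \textit{N\'eron models}. Ergeb. Math. Grenzgeb. (3), volume 21. Springer-Verlag, Berlin, 1990.

\bibitem[CY01]{CY01}
Ching-Li Chai and Jiu-Kang Yu. Congruences of N\'eron models for tori and the Artin conductor (with an appendix by Ehud de Shalit). \textit{Ann. of Math. (2)}, 154(2):347--382, 2001.

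\bibitem[Del84]{Del84}
Pierre Deligne. Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$. In \textit{Representations of reductive groups over a local field}, pages 119--157. Hermann, Paris, 1984.

\bibitem[Gan19]{Gan19}
Radhika Ganapathy. Congruences of parahoric group schemes. \textit{Algebra Number Theory}, 13(6):1475--1499, 2019.

\bibitem[Gan22]{Gan22}
Radhika Ganapathy. A Hecke algebra isomorphism over close local fields. \textit{Pacific J. Math.}, 319(2):307--332, 2022.

\bibitem[Gan26]{Gan26}
Radhika Ganapathy. A variant of the Kazhdan isomorphism over close local fields. arXiv:2612.50368.

\bibitem[Kaz86]{Kaz86}
David Kazhdan. Representations of groups over close local fields. \textit{J. Analyse Math.}, 47:175--179, 1986.

\bibitem[Kot97]{Kot97}
Robert E. Kottwitz. Isocrystals with additional structure. II. \textit{Compositio Math.}, 109(3):255--339, 1997.

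\bibitem[KP23]{KP23}
Tasho Kaletha and Gopal Prasad. \textit{Bruhat--Tits theory: a new approach}. Cambridge University Press, 2023.

\bibitem[Mis25]{Mis25}
Manish Mishra. Depth preservation and close-field transfer in the local Langlands correspondence. arXiv:2509.04997, 2025.

\bibitem[Yu09]{Yu09}
Jiu-Kang Yu. On the local Langlands correspondence for tori. In \textit{Ottawa lectures on admissible representations of reductive $p$-adic groups}, Fields Inst. Monogr. 26, pages 177--183. Amer. Math. Soc., 2009.

\bibitem[Yu15]{Yu15}
Jiu-Kang Yu. Smooth models associated to concave functions in Bruhat-Tits theory. In \textit{Autour des sch\'emas en groupes. Vol. III}, Panor. Synth\`eses 47, pages 227--258. Soc. Math. France, 2015.

\end{thebibliography}

\end{document}
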